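\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CB}{\mathcal{B}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Full shift factors of strongly irreducible shifts]{A short proof that strongly irreducible group shifts factor onto full shifts of lower entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37B10; Secondary 37B40, 43A07}
\keywords{countable amenable group, strongly irreducible subshift, factor map, marker, error-correcting code}

\begin{document}

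\begin{abstract}
We give an elementary proof of a theorem of Huczek and Kopacz: a strongly irreducible subshift $X$ on which a countably infinite amenable group acts faithfully factors onto the full shift over $N$ symbols whenever $\log N<h(X)$. The proof works with a single F\o lner set. It needs no tiling theorem, no subsystems of prescribed entropy and no form of the comparison property.
\end{abstract}
\maketitle

\section{Introduction}

For actions of $\mathbb Z$, entropy decides whether a shift of finite type has the full shift over $N$ symbols as a factor: Marcus \cite{M} treated entropy equal to $\log N$, and Boyle \cite{B} larger entropy. For $\mathbb Z^d$ the first of these results fails \cite{BS}, while the second survives under mixing assumptions, by work of Johnson and Madden \cite{JM}, Desai \cite{D}, and Boyle, Pavlov and Schraudner \cite{BPS}. Huczek and Kopacz \cite{HK} proved it for aperiodic, strongly irreducible subshifts over amenable groups with the comparison property. Bland \cite{Bl} related their aperiodicity condition to faithfulness of the action, and Glasner and Liu \cite{GL} have recently established comparison for all countably infinite amenable groups. The proof in \cite{HK} constructs subsystems of intermediate entropy and builds a marker block through a long case analysis. It relies on the quasitilings of Ornstein and Weiss \cite{OW}, the zero entropy tilings of \cite{DHZ}, and the theorem of Downarowicz and Zhang \cite{DZ} that comparison gives exact tilings as factors of quasitilings.

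In this paper we prove the theorem directly, for every countably infinite amenable group and every faithful, strongly irreducible subshift (Theorem \ref{thm:main}). The statement can be assembled from the papers above, so our contribution is the proof. Beyond the definition of entropy and an estimate of binomial sums, it quotes three classical facts: the existence of symmetric F\o lner sets, Shearer's inequality and Hall's marriage theorem.

We keep the plan of \cite{HK}, in which markers announce a quasitiling and the tiles store the image point, but we carry it out differently. First, the tiles store their data in an error-correcting code. Overlaps, gluing and markers may then damage a small part of each tile, and no subsystem is needed. Second, false markers are excluded by scattering a single block, found by counting, over the whole group. Third, we never produce an exact F\o lner tiling. The image point is cut into packets, and each packet is stored in some nearby tile together with its address. If the tiles have shape $F$, a packet has about $\abs F^{1/2}$ symbols and an address only $O(\log\abs F)$ bits, so the addresses are negligible. This takes the place of comparison.

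Several ingredients are borrowed. Lemma \ref{lem:quasi} is a one-shape variant of the greedy selection in \cite{OW}, and Hall's theorem was used in \cite{DHZ} to distribute uncovered points among tiles. Building a marker from an aperiodic part and a block that it cannot be confused with goes back to \cite{HK}; other marker lemmas for strongly irreducible subshifts appear in \cite{Bl,BCR}. The estimate \eqref{eq:sparse} and the use of symmetric F\o lner sets to separate centers are as in \cite{Bl}. The code is Gilbert's \cite{Gi}.

\section{Preliminaries}

\subsection{Amenability and separated sets}
Let $G$ be a countably infinite amenable group with neutral element $e$. By \cite[Section 5]{N}, it has a F\o lner sequence $(F_n)$ with $e\in F_n=F_n^{-1}$, which we fix. Thus $\abs{F_n}\to\infty$, and for every finite $A\subset G$ both $\abs{AF_n\setminus F_n}$ and $\abs{F_nA\setminus F_n}$ are $o(\abs{F_n})$. Products and powers of subsets of $G$ are taken in the group, and logarithms are to base $2$.

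\begin{defn}
A set $S\subset G$ is \emph{$E$-separated} if the sets $Es$, $s\in S$, are pairwise disjoint.
\end{defn}

Let $A,E\subset G$ be finite and nonempty. For all large $n$, every $E$-separated set $S$ satisfies
\begin{equation}\label{eq:sparse}
\abs{AS\cap F_ng}\leq 2\frac{\abs A}{\abs E}\abs{F_n}\qquad(g\in G).
\end{equation}
Indeed, if $As$ meets $F_ng$ then $Es\subset EA^{-1}F_ng$. Hence there are at most $\abs{EA^{-1}F_n}/\abs E$ such $s\in S$, and $\abs{EA^{-1}F_n}\leq2\abs{F_n}$ for large $n$.

\subsection{Symbolic dynamical systems}
For a finite alphabet $\Lambda$, the group acts on $\Lambda^G$ by $(gx)(t)=x(tg)$. A \emph{subshift} is a nonempty, closed, invariant set $X\subset\Lambda^G$. A \emph{block} is a map $B\colon T\to\Lambda$ with $T\subset G$ finite, and it \emph{occurs in $x$ at $g$} if $x(tg)=B(t)$ for all $t\in T$. We write $\CB_T$ for the set of blocks with domain $T$ that occur in points of $X$. The \emph{entropy} of $X$ is $h=h(X)=\lim_n\abs{F_n}^{-1}\log\abs{\CB_{F_n}}$. A \emph{factor map} is a continuous, equivariant surjection.

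\begin{defn}
A subshift $X$ is \emph{strongly irreducible} if there is a finite $D\subset G$ with the following property: for all $x_1,x_2\in X$ and all finite $T_1,T_2\subset G$ with $DT_1\cap T_2=\emptyset$, some point of $X$ agrees with $x_1$ on $T_1$ and with $x_2$ on $T_2$.
\end{defn}

We enlarge $D$ so that $e\in D=D^{-1}$, and call two sets $T_1,T_2$ \emph{apart} if $DT_1\cap T_2=\emptyset$. By induction and compactness we can \emph{glue}: if $T_1,T_2,\ldots$ are pairwise apart, finite or not, and $x_1,x_2,\ldots\in X$, then some $x\in X$ agrees with $x_i$ on $T_i$ for every $i$.

\begin{defn}
A subshift $X$ is \emph{faithful} if for every $p\neq e$ there are $x\in X$ and $t\in G$ with $x(tp)\neq x(t)$.
\end{defn}

Aperiodicity in the sense of \cite{HK} asks that, for each finite set of elements $p\neq e$, one block of $X$ exhibit such an inequality for all of them. Every aperiodic subshift is therefore faithful.

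\subsection{Quasitilings}
The following lemma is all we need about tilings. We refer to the elements of $C$ as \emph{centers} and to the sets $V_c$ as \emph{tiles}.

\begin{lem}\label{lem:quasi}
Let $F\subset G$ be finite and nonempty, let $0<\delta<\eps<1$, and let $r\geq1/\delta$ be an integer. There are disjoint sets $C_1,\ldots,C_r\subset G$ and a linear order on their union $C$, with $C_1<\dots<C_r$, such that the sets
\begin{equation}\label{eq:tile}
V_c=Fc\setminus F(C_1\cup\dots\cup C_{j-1})\qquad(c\in C_j)
\end{equation}
have the following properties.
\begin{enumerate}
\item $\abs{V_c}\geq\eps\abs F$, and at most $\delta\abs F$ points of $V_c$ lie in $\bigcup_{c'<c}Fc'$.
\item The set $\bigcup_{c\in C}V_c=FC$ contains at least $(1-\eps)\abs F$ points of every translate $Fg$.
\end{enumerate}
\end{lem}

\begin{proof}
We choose $C_j$ in the $j$th of $r$ rounds. Let $U_j$ be the complement of $F(C_1\cup\dots\cup C_{j-1})$. Run through an enumeration of $G$, and put $g$ into $C_j$ if it passes two tests: the set $Fg\cap U_j$ has at least $\eps\abs F$ points, and at most $\delta\abs F$ of them lie in sets $Fc$ with $c$ already put into $C_j$. An element chosen in one round fails the first test in all later rounds. Ordering $C$ by round, and within a round by the enumeration, we obtain (1).

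Suppose that more than $\eps\abs F$ points of $Fg$ lie outside $FC$. Then $g\notin C$, although $g$ passed the first test in every round. So it always failed the second, and each round covered more than $\delta\abs F$ new points of $Fg$. This is impossible, since $r\delta\geq1$.
\end{proof}

We also use Hall's theorem in the form given in \cite{H}: if every $k$ members of an indexed family of finite sets have at least $k$ elements in their union, for every finite $k$, then the family has a system of distinct representatives.

\section{Entropy and codes}

Shearer's inequality \cite{CGFS} says that if subsets $T_1,\ldots,T_l$ of a finite set $T$ cover each point at least $k$ times, and $\mathcal F\subset\Lambda^T$, then $\abs{\mathcal F}^k\leq\prod_i\abs{\mathcal F_i}$, where $\mathcal F_i$ is the set of restrictions of members of $\mathcal F$ to $T_i$. Let $V\subset G$ be finite and nonempty. The sets $Vg\cap F_n$, $g\in V^{-1}F_n$, cover each point of $F_n$ exactly $\abs V$ times, so $\abs V\log\abs{\CB_{F_n}}\leq\abs{V^{-1}F_n}\log\abs{\CB_V}$. Dividing by $\abs{F_n}$ and passing to the limit gives the known infimum rule \cite{DFR}:
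\begin{equation}\label{eq:inf}
\abs{\CB_V}\geq2^{h\abs V}.
\end{equation}

For $0<\rho\leq1/2$ put $\beta(\rho)=H(\rho)+\rho\log\abs\Lambda$, where $H$ is the binary entropy function. Note that $\beta(\rho)\to0$ as $\rho\to0$.

\begin{lem}\label{lem:code}
Let $V\subset F$ be nonempty finite subsets of $G$. Then $\CB_V$ contains at least $2^{h\abs V-\beta(\rho)\abs F}$ blocks, any two of which differ in more than $\rho\abs F$ places.
\end{lem}

\begin{proof}
Take a maximal family of blocks in $\CB_V$ that pairwise differ in more than $\rho\abs F$ places. Every block in $\CB_V$ arises from a member of the family by changing at most $\rho\abs F$ symbols. The places can be chosen in at most $2^{H(\rho)\abs F}$ ways and the new symbols in at most $\abs\Lambda^{\rho\abs F}$ ways. Now apply \eqref{eq:inf}.
\end{proof}

\section{Marker blocks}

In this section $X$ is faithful and strongly irreducible, and $h>0$.

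\begin{lem}\label{lem:witness}
For every $p\neq e$ there are infinitely many $t\in G$ such that $x(tp)\neq x(t)$ for some $x\in X$.
\end{lem}

\begin{proof}
Call such a $t$ good. Replacing $x$ by $tx$ shows that $t$ is good exactly when some point of $X$ has different symbols at $e$ and at $tpt^{-1}$. If $p$ has infinitely many conjugates, then $tpt^{-1}\notin D$ for infinitely many $t$, and these are good by gluing. Otherwise the centralizer of $p$ is infinite. Faithfulness gives one good $t$, and $tu$ is good for every $u$ in the centralizer.
\end{proof}

The next theorem says that a small change of any point makes markers appear exactly where we want them.

\begin{thm}\label{thm:marker}
Let $r\in\mathbb N$ and $0<\delta<1$. There are finite sets $K,E\subset G$ containing $e$ and distinct blocks $M_1,\ldots,M_r\in\CB_K$ such that the following holds for all large $n$. If $C=C_1\sqcup\dots\sqcup C_r$ is $E$-separated and $y\in X$, then there is $x\in X$ such that
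\begin{enumerate}
\item $x$ differs from $y$ in at most $\delta\abs{F_n}$ points of each translate $F_ng$;
\item $M_j$ occurs in $x$ at $g$ if and only if $g\in C_j$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Stage 1: a block unlike the markers.}
Put $q=\lceil4\abs D/\delta\rceil$, and choose $k$ so large that
\begin{equation}\label{eq:k}
r(qk)^2(k\abs\Lambda)^{2\abs D}<2^{hk}.
\end{equation}
Take any set $Z\ni e$ with $k$ elements and any set $Y\supset DZ$ with $qk$ elements. Put $U=Y^{-1}Y$ and $K_0=ZU$. Let $S$ be a maximal $Y$-separated set. By maximality, $S$ meets every translate $Ug$.

By \eqref{eq:inf} and \eqref{eq:k} there are distinct blocks $A_1,\ldots,A_r\in\CB_{K_0}$. Consider the blocks $z\mapsto A_j(zu)$ with domain $Z$, where $j\leq r$ and $u\in U$. There are at most $r(qk)^2$ of them, and changing at most $2\abs D$ symbols in one of them yields at most $(k\abs\Lambda)^{2\abs D}$ blocks. So by \eqref{eq:inf} and \eqref{eq:k} again, some $B\in\CB_Z$ \emph{differs from each of them in more than $2\abs D$ places}.

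\emph{Stage 2: the markers.}
Let $P=K_0^{-1}DK_0\setminus\set e$. For each $p\in P$ in turn, use Lemma \ref{lem:witness} to choose a pair $T_p=\set{t_p,t_pp}$ and a block in $\CB_{T_p}$ with two different symbols. We require $T_p$ to avoid $DK_0$ and the sets $DZZ^{-1}DT_{p'}$ for all earlier $p'$, which excludes only finitely many $t_p$. Then $K_0$ and the pairs $T_p$ are pairwise apart, and no translate $Zg$ meets two of the sets $DT_p$.

Let $K=K_0\cup\bigcup_{p\in P}T_p$. Let $M_j\in\CB_K$ equal $A_j$ on $K_0$ and the chosen block on each $T_p$. Then
\begin{equation}\label{eq:aper}
M_j(t_p)\neq M_i(t_pp)\qquad(p\in P,\ i,j\leq r).
\end{equation}
Finally, take a finite set $E\supset Z^{-1}DK$ with $\abs E\geq4\abs{DK}/\delta$.

\emph{Stage 3: the point $x$.}
Given $C$ and $y$, the sets
\[
Kc\quad(c\in C),\qquad Zs\setminus DKC\quad(s\in S),\qquad G\setminus(DKC\cup DZS)
\]
are pairwise apart. By gluing, there is $x\in X$ that contains $M_j$ at every $c\in C_j$, satisfies $x(zs)=B(z)$ whenever $z\in Z$, $s\in S$ and $zs\notin DKC$, and agrees with $y$ on the last set. For large $n$, independently of $C$ and $y$, estimate \eqref{eq:sparse} shows that each of $DKC$ and $DZS$ has at most $\delta\abs{F_n}/2$ points in $F_ng$. This proves (1).

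\emph{Stage 4: there are no other markers.}
Suppose that $M_j$ occurs in $x$ at $g$. Choose $u\in U$ with $s=ug\in S$. Then $x(zs)=A_j(zu)$ for all $z\in Z$, so by the choice of $B$ more than $2\abs D$ points of $Zs$ lie in $DKC$. The set $Zs$ meets $DKc$ for only one $c\in C$, because this forces $s\in Ec$. It meets at most one of the sets $DT_pc$, and each of these has at most $2\abs D$ points. Hence $Zs$ meets $DK_0c$.

Since $Zs\subset K_0g$, we get $g=pc$ with $p\in P\cup\set e$. Say $c\in C_i$. If $p\in P$, then $M_j(t_p)=x(t_ppc)=M_i(t_pp)$, contrary to \eqref{eq:aper}. So $g=c$, and $j=i$ because the markers are distinct. This proves (2).
\end{proof}

\section{Constructing the factor map}

\begin{thm}\label{thm:main}
Let $G$ be a countably infinite amenable group, and let $X$ be a strongly irreducible $G$-subshift that is faithful (for instance, aperiodic). If $N\in\mathbb N$ and $\log N<h(X)$, then $X$ factors onto the full shift $\set{0,\ldots,N-1}^G$.
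\end{thm}

\begin{proof}
We fix one quasitiling, cut $G$ into packets, and assign each packet to a nearby tile. Given a point $\omega$ of the full shift, we write into each tile a codeword listing the addresses of its packets and the contents of $\omega$ on them, and we then insert markers at the centers. The factor map is the local rule that reads this information back.

\smallskip
\emph{Step 1: the quasitiling.}
Choose $0<\eps<1$ such that $\gamma=h-(\log N)/(1-\eps)$ is positive. Then choose $0<\delta<\min\set{\eps/2,1/12}$ with $\beta(6\delta)<\gamma\eps$, and put $r=\lceil1/\delta\rceil$. Let $K$, $E$ and $M_1,\ldots,M_r$ be given by Theorem \ref{thm:marker}. Take $F=F_n$ with $n$ large enough for that theorem, for inequality \eqref{eq:count} below, and for
\begin{equation}\label{eq:inv}
\abs{F\setminus F_D}\leq\delta\abs F,\qquad\abs{Fu\setminus F}\leq\delta\abs F\quad(u\in E^{-1}E),
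\end{equation}
where $F_D=\set{f\in F:Df\subset F}$.

Lemma \ref{lem:quasi} gives centers $C=C_1\sqcup\dots\sqcup C_r$ and tiles $V_c$. For $c'<c$, part (1) of the lemma yields $\abs{Fc\setminus Fc'}\geq(\eps-\delta)\abs F>\delta\abs F$, so $cc'^{-1}\notin E^{-1}E$ by \eqref{eq:inv}. Thus $C$ is $E$-separated.

\smallskip
\emph{Step 2: packets and slots.}
Fix a linear order on $F^2$. Every $Fg$ meets $FC$, so every $g\in G$ can be written as $\ell c$ with $\ell\in F^2$ and $c\in C$. Take the least possible $\ell$ and put $g$ into the \emph{cell} $Q_c$. The cells partition $G$, and $Q_c\subset F^2c$ inherits an order from $F^2$. Cut each cell into consecutive \emph{packets} of $m=\lceil\abs F^{1/2}\rceil$ points, the last one possibly shorter, and number them starting from $1$. Give each center $c$ a row of $\nu(\abs{V_c})$ \emph{slots}, where
\[
\nu(v)=\Bigl\lceil\frac v{(1-\eps)m}\Bigr\rceil+1.
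\]

We claim that the packets can be assigned to distinct slots so that each packet of $Q_c$ goes to a slot of a center in $F^4c$. To check Hall's condition, consider finitely many packets. Let $I$ be the set of centers of their cells, and put $Q=\bigcup_{c\in I}Q_c$. There are at most $\abs Q/m+\abs I$ of these packets, and the slots available to them are those of the centers in $I'=C\cap F^4I\supset I$.

By Lemma \ref{lem:quasi}(2), at least $(1-\eps)\abs F\abs Q$ pairs $(f,g)\in F\times Q$ satisfy $fg\in FC$. Each product comes from at most $\abs F$ pairs, so $\abs{FQ\cap FC}\geq(1-\eps)\abs Q$. Any tile that meets $FQ\subset F^3I$ has its center in $I'$. Therefore $\sum_{c\in I'}\abs{V_c}\geq(1-\eps)\abs Q$, and at least $\abs Q/m+\abs{I'}$ slots are available. The claim follows from Hall's theorem, and we fix such an assignment.

\smallskip
\emph{Step 3: the code.}
A \emph{record} is a triple $(a,i,w)$, where $a\in F^4$, $0\leq i\leq\abs F^2$ is an integer, and $w$ is a word of length $m$ over $\set{0,\ldots,N-1}$. There are at most $\abs F^7N^m$ records. If $V\subset F$ and $\abs V\geq\eps\abs F$, then the logarithm of the number of lists of $\nu(\abs V)$ records is at most
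\begin{equation}\label{eq:count}
\begin{split}
\Bigl(\frac{\abs V}{(1-\eps)m}+2\Bigr)\bigl(m\log N+7\log\abs F\bigr)
&=(h-\gamma)\abs V+O\bigl(\abs F^{1/2}\log\abs F\bigr)\\
&\leq h\abs V-\beta(6\delta)\abs F.
\end{split}
\end{equation}
The implied constant depends only on $\eps$ and $N$. The last inequality thus holds for all large $n$, uniformly in $V$, because $\gamma\abs V\geq\gamma\eps\abs F$ and $\gamma\eps>\beta(6\delta)$. By Lemma \ref{lem:code}, for each such $V$ we can fix a map $\Phi_V$ from these lists to $\CB_V$ under which the images of distinct lists differ in more than $6\delta\abs F$ places.

\smallskip
\emph{Step 4: writing.}
Let $\omega\in\set{0,\ldots,N-1}^G$. If the $i$th packet of $Q_c$ is assigned to a slot of $c'$, fill that slot with the record $(cc'^{-1},i,w)$, where $w$ is the word read from $\omega$ along the packet, padded with zeros. Fill the unused slots with $(e,0,0\cdots0)$. Every center $c$ now has a list $L_c$, and hence a block $B_c=\Phi_{V_cc^{-1}}(L_c)$. Put
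\[
W_c=F_Dc\setminus\bigcup_{c'<c}Fc'.
\]
Then $W_c\subset V_c$, and $\abs{V_c\setminus W_c}\leq2\delta\abs F$ by Lemma \ref{lem:quasi}(1) and \eqref{eq:inv}. The sets $W_c$ are pairwise apart, since for $c'<c$ the set $DW_{c'}\subset Fc'$ misses $W_c$. By gluing, there is $y\in X$ with $y(vc)=B_c(v)$ whenever $c\in C$ and $vc\in W_c$.

Apply Theorem \ref{thm:marker} to $C$ and $y$, and call the resulting point $x_\omega$. It contains $M_j$ exactly at the elements of $C_j$. Moreover, for each $c\in C$, the block $v\mapsto x_\omega(vc)$ on $V_cc^{-1}$ differs from $B_c$ in at most $3\delta\abs F$ places.

\smallskip
\emph{Step 5: reading.}
For arbitrary $x\in X$ and $g\in G$, define $\pi(x)(g)$ as follows, using the set of occurrences of $M_j$ in $x$ in place of $C_j$.
\begin{enumerate}
\item Find, by the rule of Step 2, the center $c$ with $g\in Q_c$, the number $i$ of the packet containing $g$, and the position of $g$ in that packet.
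\item For each center $c'\in F^4c$, compute $V=V_{c'}c'^{-1}$ from \eqref{eq:tile}. Find the list whose image under $\Phi_V$ differs from the block $v\mapsto x(vc')$ in at most $3\delta\abs F$ places. By Step 3 there is at most one such list.
\item Among these $c'$, find the one whose list contains a record $(cc'^{-1},i,w)$. Output the letter of $w$ at the position of $g$.
\end{enumerate}
If any object sought does not exist or is not unique, output $0$.

This procedure inspects $x$ only on $KF^8g$, and it uses only positions relative to $g$. In particular it uses neither the order on $C$ nor the assignment of slots. So $\pi$ is continuous and equivariant. For $x=x_\omega$, part (1) finds the true cell and packet of $g$, part (2) recovers the lists $L_{c'}$, and part (3) finds the one record addressed to that packet. Hence $\pi(x_\omega)=\omega$, and $\pi$ is onto.
\end{proof}

\begin{rem}
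For $N\geq2$ faithfulness is necessary, because an element that acts trivially on $X$ acts trivially on all its factors. It is also necessary that $G$ be infinite, an assumption implicit in \cite{HK}. Over $\mathbb Z/3\mathbb Z$, a subshift made of three free orbits is aperiodic and strongly irreducible, and has entropy $\frac13\log9>\log2$, yet the full shift over two symbols has four orbits.
\end{rem}

\end{document}
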